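\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\innt}{\operatorname{Int}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbb L}

\begin{document}

\title{A short proof of the Dobrushin-Koteck\'y-Shlosman theorem for polygonal Markov fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}
{\it We give a short proof of Schreiber's phase separation theorem for length-interacting
polygonal Markov fields at low temperature. A cut-off at macroscopic scale and a dilation of the
droplet reduce the problem, up to constant factors, to an integral over a single contour. No local
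limit theorem is needed. The bounds on this integral also prove that the surface tension exists,
with a rate of convergence, and they give slightly smaller error terms than the original theorem.}

\section{Introduction and main results}

Polygonal Markov fields go back to Arak \cite{A1}, and their theory was built up by Arak \&
Surgailis \cite{AS} and by Arak, Clifford \& Surgailis \cite{ACS}. When all nodes are V-shaped,
such a field is an isometry invariant gas of disjoint closed polygons. Nicholls \cite{N1} showed
that the gas magnetises if length is penalised strongly, and Schreiber \cite{SC1} constructed its
thermodynamic limit. Schreiber \cite{SC2} also proved that an excess of the minority colour gathers
in one round droplet. This is the counterpart of the theorem of Dobrushin, Koteck\'y \& Shlosman
\cite{DKS} for the Ising model, which Ioffe \& Schonmann \cite{IS} extended to all subcritical
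temperatures; see \cite{BIV} for a survey. We know of no proof of Schreiber's theorem other than
the original one.

Here we give a simpler proof. Writing $R$ for the radius of the droplet, the simplifications are
the following.
\begin{itemize}
\item We set aside only the contours longer than $R$. The ordinary isoperimetric inequality then
 shows at the outset that there is just one of them, so skeletons are needed for a single curve
 only. All other contours are controlled by one exponential moment.
\item Dilating the droplet increases its radius by $j$ at a cost $e^{O(j)}$. This determines the
 probability of the constraint up to a constant factor, and a first moment bound then removes all
 contours of intermediate size. The tuned magnetic fields, the variance lower bound and the local
 limit estimate of \cite{SC2} are not needed.
\item The upper bound uses a random walk stopped at a given distance from its starting point. Its
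 weight does not depend on the initial direction, so no surgery at the ends of paths is required.
 The lower bound reflects crossings of one sector around the origin, which avoids finite volume
 approximations of the surface tension.
\item These two bounds match at every scale between $R^{1/3}$ and $R^{2/3}$. Comparing two scales
 proves the existence of the surface tension without a subadditivity argument.
\end{itemize}

Several ideas are borrowed. From \cite{SC1,SC2} come the random walk, the use of well separated
arcs with the rest of the contour given its free weight, and the plan of gluing paths along a circle.
Skeletons and cut-off ensembles are central to \cite{DKS,IS}, and coarse graining by exit times is
standard, see e.g.\ \cite{CIV}. A cut-off of the order of the inverse magnetic field appears in
Schonmann \& Shlosman \cite{SS}. Joining paths to their mirror images is familiar for self-avoiding
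walks \cite{MS}. For lattice models, convergence rates like ours are due to Alexander \cite{Al}.
No lemma of \cite{SC2} is assumed. Apart from Mecke's formula and elementary integral geometry, we
quote only the general convergence theorem for cluster expansions. It takes the place of the
graphical construction of \cite{FFG} and its variants used in \cite{SC2}.

We assume throughout that $\beta\ge1000$. The positive constants $c,C$, and those implicit in
$O(\cdot)$, may change from line to line. They depend only on the parameters $\beta,\delta,a$
introduced below. The scales $L,R,\lambda$ are always taken large enough.

\subsection{Length-interacting polygonal Markov fields}

Let $\mu$ be the invariant measure $d\phi\,d\rho$ on straight lines, where $\phi\in[0,\pi)$ is the
direction and $\rho\in\mathbb R$ the signed distance from the origin. We write $\BB(x,r)$ for a disk,
$\mathbb S(x,r)$ for its boundary, $\BB_L=\BB(0,L)$, and $\rho_H$ for the Hausdorff distance. The
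length of a finite union $U$ of segments is $|U|$.

A {\it contour} $\theta$ is a simple closed polygon. It has $n(\theta)$ edges and encloses a region
$\innt\theta$ of area $\Area(\theta)$. Put $b:=\beta+2$. The contour measure is
\[
 \Theta(d\theta)=e^{-b|\theta|}\,\mu(dl_1)\cdots\mu(dl_{n(\theta)}),
\]
where the $l_i$ are the lines carrying the edges and each polygon is counted once. A {\it family} is
a finite set of disjoint, possibly nested, contours. Let $\Theta^*$ be the restriction of
$\sum_{k\ge0}\Theta^{\otimes k}/k!$ to families. The length-interacting field $\A_V$ in a bounded
domain $V$ is the random family in $V$ with law proportional to $\Theta^*$. This is the contour form
of the usual definition by a Poisson line process, obtained by grouping the lines according to
contours, see \cite[Subsection 2.2]{SC1}. We write $\A$ for the limit of $\A_V$ as the disk $V$
increases to $\mathbb R^2$, and
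\[
 p(U):=\PP(\A\cap U=\emptyset).
\]

Let $\nu_x(\omega)$ be the number of contours of a collection $\omega$ that surround $x$. The point
$x$ is black if this number is odd and white otherwise. The magnetisation in $\BB_L$, that is black
area minus white area, is
\[
 \MM_L(\omega):=-\int_{\BB_L}(-1)^{\nu_x(\omega)}\,dx .
\]
Thus $\EE\MM_L(\A)=-m\pi L^2$ with $m:=\EE(-1)^{\nu_0(\A)}$. In the notation of \cite{SC2},
$\A=\A^{[\beta]}$ and $m=|\MM[\beta]|$.

\subsection{Surface tension}

Fix $\delta>0$ and points $x,y$ at distance $\lambda$. Consider the self-avoiding polygonal paths
$\zeta$ from $\mathbb S(x,\delta)$ to $\mathbb S(y,\delta)$ whose first edge avoids the interior of
$\BB(x,\delta)$ and whose last edge avoids that of $\BB(y,\delta)$. Following \cite{SC2}, put
\begin{equation}\label{T}
 T(\lambda):=\int p(\zeta)\,e^{-b|\zeta|}\prod_i\mu(dl_i),\qquad
 \tau_\lambda:=-\frac1\lambda\log T(\lambda),
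\end{equation}
where the integral is over all such paths and the $l_i$ carry the edges of $\zeta$. The surface
tension is $\tau:=\lim_{\lambda\to\infty}\tau_\lambda$.

\subsection{Main results}

A contour is {\it $t$-large} if its diameter exceeds $t$. For $0<a<2\pi m$ put
\[
 R:=L\sqrt{\frac a{2\pi m}},\qquad \alpha:=\sqrt L\log L,\qquad
 M^*:=-m\pi L^2+aL^2=m\pi(2R^2-L^2).
\]
Note that $R/L$ is a constant smaller than $1$ and that $2\pi R=L\sqrt{2\pi a/m}$. Let $\mathcal E_L$
be the event $\{\MM_L(\A)\ge M^*\}$. Let $\mathcal N_L$ be the event that all $\alpha$-large contours
of $\A$ stay at distance at least $6\alpha$ from $\partial\BB_L$.

\begin{theorem}\label{MAIN}
The limit $\tau$ exists, $0<\tau<\infty$, and $\tau_\lambda=\tau+O(\lambda^{-1}\log\lambda)$.
For $0<a<2\pi m$,
\begin{equation}\label{PROB}
 \PP(\mathcal E_L\cap\mathcal N_L)
 =\exp\left(-2\pi R\tau_\alpha+O(\sqrt{L\log L})\right)
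 =\exp\left(-2\pi R\tau+O(\sqrt{L\log L})\right).
\end{equation}
Conditionally on $\mathcal E_L\cap\mathcal N_L$, with probability tending to $1$ as $L\to\infty$,
\begin{itemize}
\item exactly one $\log L$-large contour $\theta_{\rm large}$ hits $\BB_L$,
\item $\min_x\rho_H(\theta_{\rm large},\mathbb S(x,R))=O(L^{3/4}(\log L)^{1/4})$.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{SC2}. There the two errors in (\ref{PROB}) are $O(\alpha)$ and
$o(L)$, the size threshold is $C_{\rm large}\log L$, and the Hausdorff distance is
$O(L^{3/4}\sqrt{\log L})$.

Section \ref{CLU} sets up the cluster expansion, which is applied to avoidance probabilities in
Section \ref{DEC} and to the magnetisation in Section \ref{MOD}. Sections \ref{WALK}--\ref{LOW}
evaluate the single contour integral. Section \ref{PROOF} proves the theorem.

\section{Peierls bounds and cluster expansion}\label{CLU}

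A directed line that leaves a given directed line at position $t$ and at angle $\phi\in(0,2\pi)$ has
$\mu(dl)=|\sin\phi|\,dt\,d\phi$. Consider paths with a given starting point and initial direction,
which turn onto lines $l_1,\dots,l_k$ after successive straight runs $t_1,\dots,t_k$. For $u>0$ we get
\begin{equation}\label{TURN}
 \int e^{-u(t_1+\dots+t_k)}\,\mu(dl_1)\cdots\mu(dl_k)=(4/u)^k .
\end{equation}
The {\it root} of a contour is its lowest vertex, which is unique almost everywhere. By translation
invariance $\Theta=dx\otimes\Theta_0$, where $x$ is the root and $\Theta_0$ is a measure on contours
rooted at $0$.

\begin{lemma}\label{PEI}
We have $\int e^{(b-5)|\theta|}\,d\Theta_0\le4\pi$ and
$\int2^{n(\theta)}e^{2b|\theta|/3}\,d\Theta_0\le1$.
\end{lemma}

\paragraph{Proof}
The two lines through the root have measure $\sin(\phi'-\phi)\,dx\,d\phi\,d\phi'$ with
$0<\phi<\phi'<\pi$, and the angular integral equals $\pi$. Applying (\ref{TURN}) to the other lines,
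\[
 \int z^{n(\theta)}e^{(b-u)|\theta|}\,d\Theta_0\le\pi z^2\sum_{k\ge1}(4z/u)^k .
\]
Take $(z,u)=(1,5)$ and $(z,u)=(2,b/3)$. $\Box$\medskip

Say that $\theta$ {\it reaches} a set if $\theta\cup\innt\theta$ meets it. A contour reaching $\BB_L$
has its root in $\BB_{L+|\theta|}$. So for $t\ge0$ the lemma gives
\begin{equation}\label{TAIL}
 \int_{\{\theta\text{ reaches }\BB_L,\ |\theta|>t\}}e^{(b-6)|\theta|}\,d\Theta\le CL^2e^{-t/2}.
\end{equation}

For a sequence $X=(\theta_1,\dots,\theta_k)$ of contours, $k\ge1$, define
\[
 \varphi(X):=\frac1{k!}\sum_G\prod_{ij\in G}\left(-{\bf 1}_{\{\theta_i\cap\theta_j\ne\emptyset\}}\right),
 \qquad\Phi(dX):=\varphi(X)\prod_i\Theta(d\theta_i),
\]
where $G$ runs over connected graphs on $\{1,\dots,k\}$. The signed measure $\Phi$ lives on
{\it clusters}, that is sequences with connected union. Put $|X|=\sum|\theta_i|$ and
$n(X)=\sum n(\theta_i)$, and write $\Phi=dx\otimes\Phi_0$ with $x$ the root of $\theta_1$. We use the
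criterion of Koteck\'y \& Preiss \cite{KP}, in the following special case of Ueltschi
\cite[Theorem 1]{U}.

\begin{theorem}\label{KPU}
Restrict all contours to a bounded domain $V$. Let $w$ be a real function of contours such that
$\int|w(\theta)|e^{|\theta|}\,d\Theta<\infty$ and
$\int_{\{\theta'\cap\theta\ne\emptyset\}}|w(\theta')|e^{|\theta'|}\,\Theta(d\theta')\le|\theta|$ for every
$\theta$. Then
\begin{equation}\label{EXP}
 \int\prod_{\theta\in\omega}w(\theta)\,\Theta^*(d\omega)=\exp\int\prod_iw(\theta_i)\,\Phi(dX),
\end{equation}
and for every $\theta_1$
\[
 \sum_{k\ge1}k\int|\varphi(\theta_1,\dots,\theta_k)|\prod_{i=2}^k|w(\theta_i)|\,\Theta(d\theta_i)
 \le e^{|\theta_1|}.
\]
\end{theorem}

If $U,U'$ are finite unions of segments, the translations of $U'$ that meet $U$ are covered by one
parallelogram for each pair of segments. Hence
\begin{equation}\label{HIT}
 \Area\{x:(x+U')\cap U\ne\emptyset\}\le|U|\,|U'| .
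\end{equation}
By (\ref{HIT}) and Lemma \ref{PEI}, Theorem \ref{KPU} applies whenever
$|w(\theta)|\le2^{n(\theta)}e^{b|\theta|/2}$. Use its last assertion with $w$ equal to this bound, let
$V\uparrow\mathbb R^2$ and integrate against $w(\theta_1)\Theta_0(d\theta_1)$. This gives the only
estimate on clusters that we need:
\begin{equation}\label{CB}
 \int2^{n(X)}e^{b|X|/2}\,|\Phi_0|(dX)\le1 .
\end{equation}

Mecke's formula gives, at first for $\A_V$ and $\gamma\subset V$,
\begin{equation}\label{INS}
 \EE\sum_{\gamma\subseteq\A}F(\gamma,\A\setminus\gamma)
 =\int\EE\left[F(\gamma,\A);\,\A\cap\gamma=\emptyset\right]\Theta^*(d\gamma),\qquad F\ge0,
\end{equation}
where $\gamma$ runs over finite subfamilies. In particular the correlation functions of $\A_V$ are
$\PP(\A_V\cap\gamma=\emptyset)\le1$, and by (\ref{EXP}) and (\ref{CB}) they converge as
$V\uparrow\mathbb R^2$. The contours reaching a fixed disk form a set of finite $\Theta$-measure. By
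inclusion-exclusion, the part of $\A_V$ in this set has a uniformly bounded, pointwise convergent
density with respect to $\Theta^*$. So this part converges in total variation, and (\ref{INS}) holds for
$\A$ whenever $F$ involves only contours reaching a fixed disk.

Taking $w={\bf 1}_{\{\theta\cap U=\emptyset\}}$ and $w=(-1)^{\nu_0(\theta)}$ in (\ref{EXP}), and dividing
by the case $w=1$, we obtain
\begin{equation}\label{PM}
 \log p(U)=-\Phi(X\cap U\ne\emptyset),\qquad\log m=-2\Phi(\nu_0(X)\text{ is odd}).
\end{equation}
The set $\{x:\nu_x(X)\ge1\}$ has area at most $|X|^2$. Therefore
$|\log m|\le2\int|X|^2\,d|\Phi_0|\le16/b^2$, and so $0.8\le m\le1$.

\section{Decoupling and dilation lemma}\label{DEC}

\begin{lemma}\label{AV}
For finite unions of segments the following holds.
\begin{description}
\item{\bf (a)} $p(U)\ge p(U\cup U')\ge e^{-|U'|}p(U)$.
\item{\bf (b)} If $U_1,\dots,U_N$ are at mutual distances at least $D$, then
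 \[
  \Big|\log p\Big(\bigcup_iU_i\Big)-\sum_i\log p(U_i)\Big|\le e^{-D}\sum_i|U_i| .
 \]
\item{\bf (c)} If $1\le\kappa\le2$, then $p(\kappa U)\ge e^{-(\kappa-1)|U|}p(U)$.
\end{description}
\end{lemma}

\paragraph{Proof}
By (\ref{HIT}) and (\ref{CB}), for translation invariant $F\ge0$,
\begin{equation}\label{ONE}
 \int_{\{X\cap U\ne\emptyset\}}F\,d|\Phi|\le|U|\qquad\text{provided that}\qquad
 |X|F(X)\le2^{n(X)}e^{b|X|/2}.
\end{equation}
We combine this with (\ref{PM}). The first inequality of (a) is trivial, and $F=1$ gives the second.
In (b), only clusters meeting at least two of the sets contribute. Such clusters have $|X|\ge D$, so the
left side is at most $\sum_i|\Phi|(X\cap U_i\ne\emptyset,\,|X|\ge D)$. Now take $F=e^{|X|}$.

For (c), a dilation by $\kappa$ multiplies $\mu$ by $\kappa$, whence
\[
 \log p(\kappa U)=-\int_{\{X\cap U\ne\emptyset\}}\kappa^{n(X)}e^{-b(\kappa-1)|X|}\,\Phi(dX).
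\]
By convexity $\kappa^n-1\le(\kappa-1)2^n$. So the integrand differs from $1$ by at most
$(\kappa-1)F(X)$, where $F=2^{n(X)}+b|X|$, and (\ref{ONE}) applies again. $\Box$

\section{Moderate deviations for the cut-off ensemble}\label{MOD}

Call a contour {\it long} if it reaches $\BB_L$ and its length exceeds $R$. Let $\LL$ be the family of
long contours of $\A$. For a family $\gamma$ put
\[
 \PP_\gamma:=\PP(\,\cdot\mid\A\cap\gamma=\emptyset,\ \LL=\emptyset),\qquad
 M_\gamma:=\MM_L(\A\cup\gamma).
\]
Thus $\PP_\gamma$ describes the gas of {\it allowed} contours, those that avoid $\gamma$ and are not long.

\begin{lemma}\label{MD}
Uniformly in families $\gamma$ with $|\gamma|\le8R$,
\[
 \EE_\gamma\exp\left(\frac{2b}R\,\big|M_\gamma-m\MM_L(\gamma)\big|\right)\le C .
\]
\end{lemma}

\paragraph{Proof}
Put $f(x):=-(-1)^{\nu_x(\gamma)}{\bf 1}_{\BB_L}(x)$, so that $\MM_L(\gamma)=\int f$ and
$M_\gamma=\int f(x)(-1)^{\nu_x(\A)}dx$.

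We first estimate the mean. As in (\ref{PM}), $\log\EE_\gamma(-1)^{\nu_x(\A)}$ equals
$-2\Phi(\nu_x(X)\text{ is odd})$ with $X$ restricted to clusters of allowed contours. This logarithm and
$\log m$ are both non-positive, so
\[
 \big|\EE_\gamma(-1)^{\nu_x(\A)}-m\big|
 \le2|\Phi|(\nu_x(X)\ge1,\ X\cap\gamma\ne\emptyset)+2|\Phi|(\nu_x(X)\ge1,\ |X|>R).
\]
The first term has integral over $x$ at most $2|\gamma|$, by (\ref{ONE}) with $F=|X|^2$. The second is at
most $2e^{-R}$ by (\ref{CB}). Hence
\begin{equation}\label{MEAN}
 \EE_\gamma M_\gamma=m\MM_L(\gamma)+O(L).
\end{equation}

Next we absorb a magnetic field $h$, $|h|\le2b/R$, into the contour weights. This is the usual device
of Pirogov-Sinai theory, see \cite[Chapter 7]{FV}. For a bounded simply connected domain $V$ let
\[
 \Xi_V(h):=\int\exp\Big(h\int_Vf(x)(-1)^{\nu_x(\omega)}dx\Big)\Theta^*(d\omega),\qquad
 \tilde\Xi_V(h):=e^{-h\int_Vf}\,\Xi_V(h),
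\]
where $\omega$ runs over families of allowed contours in $V$. Put
$\psi_\theta(h):=\log\Xi_{\innt\theta}(-h)-\log\Xi_{\innt\theta}(h)$. Fixing the outermost contours of
$\omega$ gives
\[
 \tilde\Xi_V(h)=\int_{\{\omega\text{ has no nesting}\}}
 \prod_{\theta\in\omega}e^{\psi_\theta(h)}\,\tilde\Xi_{\innt\theta}(h)\;\Theta^*(d\omega).
\]
Iterate this identity. After $k$ steps, factors $\tilde\Xi$ remain only for families of at least $k$
contours, and their contribution tends to $0$ because $\Theta$ is finite in $V$. Therefore
\begin{equation}\label{PS}
 \tilde\Xi_V(h)=\int\prod_{\theta\in\omega}e^{\psi_\theta(h)}\,\Theta^*(d\omega).
\end{equation}

Let $a_\theta$ be the area of $\BB_L\cap\innt\theta$. The first two derivatives of
$\log\Xi_{\innt\theta}$ are the mean and the variance of a variable bounded by $a_\theta$. So
$\psi_\theta(0)=0$, $|\psi'_\theta|\le2a_\theta$ and $|\psi''_\theta|\le a_\theta^2$. An allowed contour
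has $a_\theta=0$ or $|\theta|\le R$, and the isoperimetric inequality gives
$a_\theta\le R|\theta|/(4\pi)$ in both cases. Thus $|\psi_\theta(h)|\le b|\theta|/3$, and (\ref{EXP})
applies to (\ref{PS}).

With $\psi_X=\sum_i\psi_{\theta_i}$ we have $|(e^{\psi_X})''|\le5|X|^4e^{b|X|/3}$. Moreover $\psi_X$
vanishes unless the root of $X$ lies in $\BB_{L+|X|}$. By (\ref{CB}), uniformly in $V$,
\[
 |(\log\Xi_V)''(h)|\le\int5|X|^4e^{b|X|/3}\,\pi(L+|X|)^2\,|\Phi_0|(dX)\le CL^2 .
\]
Taylor's formula and the limit $V\uparrow\mathbb R^2$ give
$\log\EE_\gamma e^{h(M_\gamma-\EE_\gamma M_\gamma)}\le Ch^2L^2$. Take $h=\pm2b/R$ and use
(\ref{MEAN}). $\Box$\medskip

Define the {\it radius} $r(\gamma)\ge0$ and the {\it penalty} $H(\gamma)$ of a family, or of a single
contour, by
\[
 \pi r(\gamma)^2:=\sum_{\theta\in\gamma}\Area(\theta),\qquad H(\gamma):=10b\,(R-r(\gamma))_+ .
\]
The black region of $\gamma$ has area at most $\pi r(\gamma)^2$, so
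\begin{equation}\label{GAP}
 M^*-m\MM_L(\gamma)\ge2\pi m\,(R^2-r(\gamma)^2),
\end{equation}
with equality for a single contour inside $\BB_L$. Since $4\pi m\ge10$, Lemma \ref{MD} and Markov's
inequality yield
\begin{equation}\label{PEN}
 \PP_\gamma(M_\gamma\ge M^*-t)\le C\exp\big(2bt/R-H(\gamma)\big),\qquad t\ge0,\quad|\gamma|\le8R .
\end{equation}
This leads us to the single contour integral
\[
 I(R):=\int e^{-H(\theta)}\,W(d\theta),\qquad W(d\theta):=p(\theta)\,\Theta_0(d\theta).
\]
We shall see that $\PP(\mathcal E_L\cap\mathcal N_L)$ is within constant factors of $L^2I(R)$. The next
three sections, in which $L$ plays no role, evaluate $I(R)$.

\section{Random walk representation}\label{WALK}

Let $Z$ be the planar walk of \cite{SC2}. It has unit speed and turns at rate $4$, by an angle with
density $|\sin\phi|/4$ on $(0,2\pi)$. Position and direction together form a Markov process, whose
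expectation we denote by $\mathbf E$. Given the starting point and direction, the probability that
$Z$ begins with a path $\zeta$ turning onto lines $l_1,\dots,l_k$ is
\begin{equation}\label{DENS}
 e^{-4|\zeta|}\,\mu(dl_1)\cdots\mu(dl_k).
\end{equation}
Give a path the weight
\[
 v(\zeta):=e^{-(b-4)|\zeta|}\,p(\zeta)\,{\bf 1}_{\{\zeta\text{ is self-avoiding}\}},
\]
which decreases when the path is prolonged. Let $q(s)$ be the expected weight of $Z$ stopped on first
reaching distance $s$ from its starting point. By isometry invariance, $q(s)$ depends neither on that
point nor on the initial direction.

\begin{lemma}\label{QT}
We have $q(\lambda+\delta)\le C\lambda T(\lambda)$ and $b-6\le\tau_\lambda\le b+2$. Paths of length at most
$2\lambda$ contribute at least half of $T(\lambda)$.
\end{lemma}

\paragraph{Proof}
The directed lines meeting $\BB(x,\delta)$ have total measure $4\pi\delta$. Pick one from the normalised
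measure, and start $Z$ along it at the point where it leaves the disk. If $|y-x|=\lambda$, then by
(\ref{T}) and (\ref{DENS}) the walk stopped on entering $\BB(y,\delta)$ has expected weight at most
$T(\lambda)/(4\pi\delta)$, the weight being $0$ if it never enters. Cover $\mathbb S(x,\lambda)$ by
$O(\lambda)$ such disks. The walk has entered one of them by the time it is at distance $\lambda+\delta$
from its start. This proves the first claim.

A straight run and Lemma \ref{AV}(a) give $q(s)\ge e^{-(b+1)s}$, hence $\tau_\lambda\le b+2$. By
(\ref{TURN}) with $u=5$, paths of length at least $t$ contribute at most $20\pi\delta e^{-(b-5)t}$ to
$T(\lambda)$. Taking $t=\lambda-2\delta$ and $t=2\lambda$ proves the remaining claims. $\Box$\medskip

Let $\mathcal F$ be the event that the first self-intersection of $Z$ closes an anticlockwise loop
$\Lambda=Z[u,u+|\Lambda|]$ with $u\le1$.

\begin{lemma}\label{LOOP}
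Let $Z$ have a uniform initial direction. For translation invariant $F\ge0$,
\[
 \int F\,d\Theta_0\le C\,\mathbf E\left[F(\Lambda)e^{-(b-4)|\Lambda|};\,\mathcal F\right].
\]
\end{lemma}

\paragraph{Proof}
Take a contour $\theta$ rooted in $[0,1]^2$ and traverse it anticlockwise from the root. Prolong its
first edge, which has line $l$ and direction $\phi$, backwards by a length $u\in[0,1]$ to a point
$z\in[-1,2]^2$. The added segment lies below $\theta$, so the resulting path from $z$ has $\theta$ as its
first loop. This path determines $(\theta,u)$, and $du\,\mu(dl)=dz\,d\phi$. By (\ref{DENS}),
$du\,\Theta(d\theta)$ is $e^{4u-(b-4)|\theta|}\,dz\,d\phi$ times the probability that the walk from
$(z,\phi)$ begins with this path. Multiply by $F$ and integrate. $\Box$

\section{Skeleton estimates}\label{SKE}

In this section and the next, all estimates are uniform in $R^{1/3}\le\lambda\le R^{2/3}$. We put
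\[
 s:=\lambda+\delta,\qquad D:=\log R,\qquad\Delta:=\lambda+\frac{R\log R}\lambda,
\]
and we measure the deviation of a contour from the Wulff circle by
\[
 \dev(\theta):=|r(\theta)-R|+\min_x\rho_H(\theta,\mathbb S(x,R)).
\]

\subsection{Isoperimetric inequalities}

The first lemma is classical. The argument is that of Hurwitz \cite{Hu}; for its use in stability
estimates see Fuglede \cite{Fu}.

\begin{lemma}\label{HUR}
A closed polygonal curve, not necessarily simple, with length $P$ and signed area $A$ satisfies
$P^2\ge4\pi A$. It is within Hausdorff distance $\sqrt{P^2-4\pi A}$ of a circle of radius $P/(2\pi)$.
\end{lemma}

\paragraph{Proof}
Parametrise the curve as $\sum_nc_ne^{int}$ with constant speed $\rho=P/(2\pi)$. Then
$\rho^2=\sum n^2|c_n|^2$ and $A=\pi\sum n|c_n|^2$, so
$\epsilon^2:=\rho^2-A/\pi=\sum n(n-1)|c_n|^2\ge0$. The Cauchy-Schwarz inequality gives
$\sum_{n\ne0,1}|c_n|\le\sqrt2\,\epsilon$. Also $0\le\rho^2-|c_1|^2\le2\epsilon^2$, so
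$0\le\rho-|c_1|\le\sqrt2\,\epsilon$. The distance to $\mathbb S(c_0,\rho)$ is therefore at most
$2\sqrt2\,\epsilon\le2\pi\epsilon$. $\Box$\medskip

Call a family $\gamma$, or a single contour, {\it taut} if
\[
 |\gamma|+10\,(R-r(\gamma))_+\le2.02\,\pi R .
\]
Families that are not taut will be discarded by the Peierls bound.

\begin{lemma}\label{TAUT}
A taut family has $r(\gamma)\ge0.98R$ and $6R\le|\gamma|\le7R$. If all its contours are longer than $R$,
it consists of one contour. Two points of a taut contour $\theta$ at distance $w$ are joined by an arc of
$\theta$ of length at most $|\theta|/50+4w$.
\end{lemma}

\paragraph{Proof}
Write $S=|\gamma|$ and $r=r(\gamma)$. The first claim follows from the definition and $2\pi r\le S$. The
definition also gives $S\le2.02\,\pi r$, so $4\pi^2r^2\ge0.98S^2$.

Cut a taut contour at the two points into arcs of lengths $S_1\le S_2$, and close each by the chord. The
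two signed areas add up to $\pi r^2$, so Lemma \ref{HUR} gives
\[
 0.98S^2\le(S_1+w)^2+(S_2+w)^2\le S^2-S_1S+4wS .
\]
Thus $S_1\le S/50+4w$. The same computation with $w=0$ applies to a splitting of a taut family into two
subfamilies. The shorter one has length at most $S/50<R$, which proves the second claim. $\Box$

\subsection{The skeleton of a taut contour}

\begin{lemma}\label{SKEL}
Let $\theta$ be a taut contour, parametrised anticlockwise by arc length on $[u,u+|\theta|]$, where
$0\le u\le1$. There are $N\le7R/\lambda$ arcs $\zeta_i$ of this path, at mutual distances at least $D$,
each starting at an integer time in $[1,7R]$ and ending on first reaching distance $s$ from its start,
such that, with $\ell:=|\theta|-\sum_i|\zeta_i|$,
\begin{equation}\label{COST}
 N\lambda\tau_\lambda+(b-4)\ell+H(\theta)\ge2\pi R\tau_\lambda+c\,\frac{\dev(\theta)^2}R-C\Delta .
\end{equation}
\end{lemma}

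\paragraph{Proof}
Write $S=|\theta|$ and $r=r(\theta)$. Put $t_0=1$ and $y_i=\theta(t_i)$, and let $t_{i+1}$ be the largest
integer $t\le\min(t_i+S/2,S)$ with $|\theta(t)-y_i|\le s+D+1$. These times increase strictly until they
reach $\lfloor S\rfloor$. Let $k$ be the least index for which some $j<k$ satisfies
\[
 t_k-t_j>S/4\qquad\text{and}\qquad|y_k-y_j|\le3s,
\]
and fix such a $j$. The index $k$ exists because $|\theta(\lfloor S\rfloor)-y_0|\le2$. By Lemma
\ref{TAUT}, two points at distance at most $3s$ are joined by an arc of length at most $S/40$. Since
$t_{i+1}-t_i\le S/2$ and $t_k-t_j>S/4$, it follows that $y_j,\dots,y_k$ cut the closed curve $\theta$ into
arcs which all have length at most $S/40$.

For $j\le i\le k-2$ let $\zeta_i$ run from time $t_i$ until $\theta$ first reaches distance $s$ from $y_i$.
The maximality of $t_{i+1}$, applied to the integer $\lfloor t\rfloor+1$, shows that
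\begin{equation}\label{AWAY}
 |\theta(t)-y_i|>s+D\qquad\text{for }\ t_{i+1}\le t\le\min(t_i+S/3,\,t_{k-1}).
\end{equation}
In particular $\zeta_i$ ends before $t_{i+1}$. Now let $j\le i<i'\le k-2$. If $t_{i'}-t_i\le S/4$, then
(\ref{AWAY}) holds along $\zeta_{i'}$. Otherwise $|y_{i'}-y_i|>3s$ by the minimality of $k$. In both cases
$\zeta_i$ and $\zeta_{i'}$ are at distance at least $D$. The number of arcs is $N=k-j-1\le S/s$.

It remains to prove (\ref{COST}). The closed polygon $\Pi$ with vertices $y_j,\dots,y_k$ satisfies
\begin{equation}\label{POLY}
 |\Pi|\le(N+1)(s+D+1)+3s\le N\lambda+C\Delta,\qquad\rho_H(\theta,\Pi)\le3s+\ell .
\end{equation}
Let $A$ be its signed area. Then $\pi r^2-A$ is the sum of the integrals
$\frac12\int(\theta(t)-y_i)\times\theta'(t)\,dt$, each taken from $y_i$ to the next vertex of $\Pi$. Here
$|\theta(t)-y_i|$ is at most $s$ on $\zeta_i$ and at most $S/40$ elsewhere. Therefore
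\begin{equation}\label{AREA}
 |\pi r^2-A|\le4Rs+R\ell/10 .
\end{equation}
Use $|\Pi|^2\ge4\pi A$, the inequality $\sqrt{(x^2-y)_+}\ge x-y/x$ for $x,y>0$, and $r\ge0.98R$. They give
\[
 \eta:=|\Pi|-2\pi r+9s+\ell/4\ge0 .
\]
Put $\xi:=\eta+\ell+|r-R|+s$, and note that $\xi=O(R)$. By (\ref{POLY}), the left side of (\ref{COST})
minus $2\pi R\tau_\lambda$ is at least
\[
 \tau_\lambda\eta+(b-4-\tau_\lambda/4)\,\ell+\big[2\pi\tau_\lambda(r-R)+10b(R-r)_+\big]-C\Delta .
\]
Since $1\le\tau_\lambda\le b+2$, this is at least $\xi-C\Delta$.

On the other hand $|\Pi|=2\pi R+O(\xi)$, and $|\Pi|^2-4\pi A=O(R\xi)$ by (\ref{AREA}). Lemma \ref{HUR} and
(\ref{POLY}) then give $\dev(\theta)\le C\sqrt{R\xi}$, and (\ref{COST}) follows. $\Box$

\begin{lemma}\label{UP}
For $t\ge0$,
\[
 \int_{\{\theta\text{ taut},\ \dev(\theta)\ge t\}}e^{-H}\,dW
 \le\exp\left(-2\pi R\tau_\lambda-ct^2/R+C\Delta\right).
\]
\end{lemma}

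\paragraph{Proof}
Use Lemma \ref{LOOP}, and apply Lemma \ref{SKEL} to the loop $\Lambda$ parametrised by the time of the
walk. Lemma \ref{AV}(a,b) gives $p(\Lambda)\le e^7\prod_ip(\zeta_i)$. So if $\Lambda$ is taut and
$\dev(\Lambda)\ge t$, then by (\ref{COST})
\[
 p(\Lambda)\,e^{-(b-4)|\Lambda|-H(\Lambda)}
 \le\exp\left(-2\pi R\tau_\lambda-ct^2/R+C\Delta\right)\prod_i\frac{v(\zeta_i)}{T(\lambda)} .
\]
Bound the last product by its sum over all $N\le7R/\lambda$ and all choices of $N$ increasing integer
starting times in $[1,7R]$, keeping only the condition that each arc ends before the next one starts. By
the Markov property at these deterministic times, applied from last to first, each term has expectation at
most $(q(s)/T(\lambda))^N$. By Lemma \ref{QT} the whole sum has expectation at most
$\sum_{N\le7R/\lambda}(CR\lambda)^N=e^{O(\Delta)}$. $\Box$

\section{Lower bound and existence of surface tension}\label{LOW}

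\begin{lemma}\label{DOWN}
We have $I(R)\ge W(r(\theta)\ge R)\ge\exp(-2\pi R\tau_\lambda-C\Delta)$.
\end{lemma}

\paragraph{Proof}
Let $N$ be the least even positive integer with $\rho:=\lambda/(2\sin(\pi/N))\ge R+4\lambda$. Then
$N\lambda\le2\pi\rho\le2\pi R+C\lambda$. Let $x_0,\dots,x_{N-1}$ be the vertices of a regular polygon
inscribed in $\mathbb S(0,\rho)$, so that its sides have length $\lambda$. The {\it $i$-th moat} is the set
of points at distance less than $D$ from the ray from $0$ through $x_i$. Within the annulus
$\{\,||z|-\rho|\le4\lambda\}$ the moats are disjoint straight strips, separated by $N$ wedges.

A path of length at most $2\lambda$ from $\mathbb S(x_0,\delta)$ to $\mathbb S(x_1,\delta)$ stays in
$\BB(x_0,3\lambda)$ and goes from moat $0$ to moat $1$. It therefore contains a {\it crossing}, that is a
subpath joining the two sides of the wedge between these moats through its interior. Give self-avoiding
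crossings the weight $p(\zeta)e^{-b|\zeta|}\prod\mu(dl_i)$, as in (\ref{T}).

Given a crossing, the part of the path after it has total weight at most $\sum_{k\ge0}(4/b)^k\le2$. This
follows from (\ref{TURN}), since the last directed line determines the endpoint. The same holds for the
part before it. By Lemma \ref{QT} and the monotonicity of $p$, the crossings in $\BB(x_0,3\lambda)$ of
length at most $2\lambda$ thus have weight at least $T(\lambda)/8$. Among them we can choose a set
$\mathcal K_0$ of weight at least $c\lambda^{-2}T(\lambda)$ whose endpoints lie in two fixed unit intervals,
one on each side of the wedge.

Let $\mathcal K_i$ be the mirror image of $\mathcal K_{i-1}$ in the line through $0$ and $x_i$. As $N$ is
even, $\mathcal K_N=\mathcal K_0$. Choose any $\zeta_i\in\mathcal K_i$ for $0\le i<N$. The two endpoints on
the sides of each moat then lie in unit intervals facing each other, and we join them as follows.

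View the moat as a vertical strip of width $2D$. Prolong both end edges into it by lengths in $(0,1)$. From
each new endpoint draw a half-line upwards and towards the opposite side, at an angle in $(\pi/6,\pi/3)$ to
the horizontal. These endpoints are at least $2D-2$ apart horizontally and at most $3$ apart vertically, so
the half-lines meet. The resulting link is the graph of a function across the moat and has length at most
$5D$. Since $\mu(dl)=|\sin\phi|\,dt\,d\phi$, the admissible pairs of new lines have measure at least $c$,
whatever the directions of the end edges.

The crossings and links form a simple polygon $\theta$ which winds once around the annulus, so
$r(\theta)\ge R$. They can be recovered from $\theta$ by intersecting it with the wedges and moats. The
lines of $\theta$ are those of the crossings together with the $2N$ new ones. By Lemma \ref{AV}(a,b),
$p(\theta)\ge c\,e^{-5DN}\prod_ip(\zeta_i)$. The root of $\theta$ lies in $\BB_{2R}$, so integration gives
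\[
 4\pi R^2\,W(r(\theta)\ge R)\ge c\left(c\lambda^{-2}T(\lambda)\,e^{-5(b+1)D}\right)^N
 \ge\exp(-2\pi R\tau_\lambda-C\Delta).\qquad\Box
\]

If a family $\gamma$ is not taut, then $H(\gamma)\ge(b-6)(2.02\,\pi R-|\gamma|)$. Now $1.01(b-6)\ge b+3$,
while $I(R)\ge e^{-2\pi R(b+2)-o(R)}$ by Lemmas \ref{QT} and \ref{DOWN}. Hence
\begin{equation}\label{SLACK}
 e^{-H(\gamma)}\le e^{(b-6)(|\gamma|-2.02\pi R)}\le e^{(b-6)|\gamma|}\,e^{-R}I(R)
 \qquad\text{if $\gamma$ is not taut.}
\end{equation}
By Lemma \ref{PEI}, contours that are not taut thus contribute at most $4\pi e^{-R}I(R)$ to $I(R)$.
Combining this with Lemmas \ref{UP} and \ref{DOWN} we obtain

\begin{corollary}\label{SINGLE}
We have $\log I(R)=-2\pi R\tau_\lambda+O(\Delta)$. For a large enough constant $K$, the contours outside
\[
 \mathcal G:=\{\theta:\ \theta\text{ is taut and }\dev(\theta)\le K\sqrt{R\Delta}\}
\]
contribute at most $e^{-\Delta}I(R)$ to $I(R)$.
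\end{corollary}

\begin{corollary}\label{TENSION}
The limit $\tau$ exists, $b-6\le\tau\le b+2$, and $\tau_\lambda=\tau+O(\lambda^{-1}\log\lambda)$.
\end{corollary}

\paragraph{Proof}
The integral $I(R)$ does not depend on the scale used to estimate it. Take $R=\lambda^3$ and apply
Corollary \ref{SINGLE} at the scales $\lambda$ and $\lambda'\in[\lambda,\lambda^2]$. This gives
$|\tau_\lambda-\tau_{\lambda'}|\le C\lambda^{-1}\log\lambda$. Summing along
$\lambda,\lambda^2,\lambda^4,\dots$ extends the bound to all $\lambda'\ge\lambda$. The range of $\tau$
comes from Lemma \ref{QT}. $\Box$

\section{Proof of the main theorem}\label{PROOF}

From now on $\lambda=\sqrt{R\log R}$, so that $\Delta=2\sqrt{R\log R}$. By (\ref{INS}), for families
$\gamma$ of long contours and for any local event $\mathcal B$,
\begin{equation}\label{LAW}
 \PP(\LL\in d\gamma,\ \A\in\mathcal B)
 =\PP(\A\cap\gamma=\emptyset,\ \LL=\emptyset,\ \A\cup\gamma\in\mathcal B)\,\Theta^*(d\gamma).
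\end{equation}

\subsection{Lower bound for (\ref{PROB})}

We show that
\begin{equation}\label{LB}
 \PP(\mathcal E_L\cap\mathcal N_L)\ge cL^2I(R).
\end{equation}
For a constant $C_1$, let $\mathcal G^+$ be the set of contours that have $r(\theta)\ge R+C_1$ and
$|\theta|\le8R$ and fit in a disk of radius $(R+L)/2$. For each of them, the translations that place it in
$\BB_{L-7\alpha}$ have area at least $cL^2$.

Let $\theta$ be such a translate. By equality in (\ref{GAP}), $m\MM_L(\theta)-M^*\ge4\pi mC_1R$. Lemma
\ref{MD} therefore lets us fix $C_1$ so that $\PP_\theta(M_\theta<M^*)\le1/4$. By (\ref{INS}) and
(\ref{TAIL}), the probability that $\A$ avoids $\theta$ and has a contour longer than $\alpha$ reaching
$\BB_{2L}$ is at most $CL^2e^{-\alpha/2}p(\theta)$. If there is no such contour, then $\LL=\emptyset$ and
$\A\cup\theta$ satisfies $\mathcal N_L$. So for $\gamma=\{\theta\}$ and
$\mathcal B=\mathcal E_L\cap\mathcal N_L$, the probability on the right of (\ref{LAW}) is at least
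$p(\theta)/2$. Hence
\[
 \PP(\mathcal E_L\cap\mathcal N_L)\ge cL^2\,W(\mathcal G^+).
\]

We compare $W(\mathcal G^+)$ with $I(R)$ by dilation. For integers $j\ge0$ put
\[
 \mathcal G_j:=\{\theta\in\mathcal G:\ j\le(R-r(\theta))_+<j+1\},\qquad
 \kappa_j:=\frac{R+C_1}{R-j-1}.
\]
The set $\mathcal G_j$ is empty unless $j\le K\sqrt{R\Delta}=o(R)$. For these $j$ we have
$\kappa_j=1+o(1)$, and so $\kappa_j\mathcal G_j\subseteq\mathcal G^+$. Dilation by $\kappa$ multiplies
$\Theta_0(d\theta)$ by $\kappa^{n(\theta)-2}e^{-b(\kappa-1)|\theta|}$. With Lemma \ref{AV}(c) and
$|\theta|\le7R$ this gives
\[
 W(\mathcal G^+)\ge e^{-7R(b+1)(\kappa_j-1)}\,W(\mathcal G_j)\ge c\,e^{-8(b+1)j}\,W(\mathcal G_j).
\]
The penalty outweighs this cost. By Corollary \ref{SINGLE},
\[
 \tfrac12I(R)\le\sum_{j\ge0}e^{-10bj}\,W(\mathcal G_j)
 \le C\,W(\mathcal G^+)\sum_{j\ge0}e^{-(2b-8)j}\le C\,W(\mathcal G^+),
\]
which proves (\ref{LB}).

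\subsection{Upper bound for (\ref{PROB})}

By (\ref{LAW}),
\[
 \PP(\LL\in d\gamma,\ \mathcal E_L)\le p(\gamma)\,\PP_\gamma(M_\gamma\ge M^*)\,\Theta^*(d\gamma).
\]
Suppose first that $\gamma$ is not taut. Then
$\PP_\gamma(M_\gamma\ge M^*)\le Ce^{(b-6)|\gamma|}e^{-R}I(R)$. For $|\gamma|\le8R$ this follows from
(\ref{PEN}) and (\ref{SLACK}). For $|\gamma|>8R$ it holds because the middle term of (\ref{SLACK}) exceeds
$1$. By (\ref{TAIL}), the $\Theta^*$-integral of $e^{(b-6)|\gamma|}$ over families of long contours is at
most $\exp(CL^2e^{-R/2})\le2$. Therefore
\begin{equation}\label{U1}
 \PP(\mathcal E_L,\ \LL\text{ is not taut})\le Ce^{-R}I(R).
\end{equation}

If $\LL$ is taut, then by Lemma \ref{TAUT} it is a single contour, rooted in $\BB_{8L}$. So for any
translation invariant set $\mathcal S$ of taut contours, (\ref{PEN}) gives
\begin{equation}\label{U2}
 \PP(\mathcal E_L,\ \LL=\{\theta\}\text{ for some }\theta\in\mathcal S)\le CL^2\int_{\mathcal S}e^{-H}\,dW .
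\end{equation}
Thus $\PP(\mathcal E_L)\le CL^2I(R)$. Together with (\ref{LB}) and Corollary \ref{SINGLE}, this shows that
$\log\PP(\mathcal E_L\cap\mathcal N_L)=-2\pi R\tau_\lambda+O(\Delta)$. By Corollary \ref{TENSION}, both
$R|\tau_\lambda-\tau|$ and $R|\tau_\alpha-\tau|$ are $O(\Delta)$. This proves (\ref{PROB}).

\subsection{Existence and shape of the large contour}

Apply (\ref{U2}) to the taut contours outside $\mathcal G$, add (\ref{U1}) and divide by (\ref{LB}). By
Corollary \ref{SINGLE}, with conditional probability $1-O(e^{-\Delta})$ the family $\LL$ consists of one
contour $\theta_{\rm large}\in\mathcal G$. It satisfies
\[
 \dev(\theta_{\rm large})\le K\sqrt{R\Delta}=O\big(L^{3/4}(\log L)^{1/4}\big).
\]
It reaches $\BB_L$ and cannot surround it, because $r(\theta_{\rm large})=R+o(R)<L$. So it hits $\BB_L$.

\subsection{Excluding intermediate contours}

On the event just described, any other $\log L$-large contour $\theta'$ hitting $\BB_L$ has
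$\log L<|\theta'|\le R$. Erasing it changes the magnetisation by at most
$2\Area(\theta')\le R|\theta'|/6$. Apply (\ref{INS}) to the pair formed by the long contour $\theta$ and by
$\theta'$, and then use (\ref{PEN}). The probability that $\mathcal E_L$ holds, $\LL$ is taut and such a
$\theta'$ exists is at most
\[
 \iint p(\theta)\,\PP_\theta\big(M_\theta\ge M^*-R|\theta'|/6\big)\,\Theta(d\theta)\,\Theta(d\theta')
 \le CL^2I(R)\int e^{b|\theta'|/3}\,\Theta(d\theta').
\]
Here $\theta$ runs over taut long contours, and $\theta'$ over contours hitting $\BB_L$ with
$\log L<|\theta'|\le R$. By (\ref{TAIL}) the last integral is at most $CL^{8-2b/3}=o(1)$. Division by
(\ref{LB}) completes the proof of Theorem \ref{MAIN}. $\Box$

\begin{thebibliography}{99}

\bibitem{Al} Alexander, K.S. (2001) Power-law corrections to exponential decay of connectivities and
correlations in lattice models, {\it Ann. Probab.} {\bf 29}, 92--122.

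\bibitem{A1} Arak, T. (1982) On Markovian random fields with finite number of values, {\it 4th USSR-Japan
Symposium on Probability Theory and Mathematical Statistics, Abstracts of Communications}, Tbilisi.

\bibitem{ACS} Arak, T., Clifford, P., Surgailis, D. (1993) Point-based polygonal models for random graphs,
{\it Adv. Appl. Probab.} {\bf 25}, 348--372.

\bibitem{AS} Arak, T., Surgailis, D. (1989) Markov fields with polygonal realisations, {\it Probab. Theory
Related Fields} {\bf 80}, 543--579.

\bibitem{BIV} Bodineau, T., Ioffe, D., Velenik, Y. (2000) Rigorous probabilistic analysis of equilibrium
crystal shapes, {\it J. Math. Phys.} {\bf 41}, 1033--1098.

\bibitem{CIV} Campanino, M., Ioffe, D., Velenik, Y. (2003) Ornstein-Zernike theory for finite range Ising
models above $T_c$, {\it Probab. Theory Related Fields} {\bf 125}, 305--349.

\bibitem{DKS} Dobrushin, R., Koteck\'y, R., Shlosman, S. (1992) {\it Wulff Construction: A Global Shape from
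Local Interaction}, Transl. Math. Monographs {\bf 104}, AMS, Providence.

\bibitem{FFG} Ferrari, P., Fern\'andez, R., Garcia, N. (2002) Perfect simulation for interacting point
processes, loss networks and Ising models, {\it Stochastic Process. Appl.} {\bf 102}, 63--88.

\bibitem{FV} Friedli, S., Velenik, Y. (2017) {\it Statistical Mechanics of Lattice Systems}, Cambridge
University Press.

\bibitem{Fu} Fuglede, B. (1986) Stability in the isoperimetric problem, {\it Bull. London Math. Soc.}
{\bf 18}, 599--605.

\bibitem{Hu} Hurwitz, A. (1901) Sur le probl\`eme des isop\'erim\`etres, {\it C. R. Acad. Sci. Paris}
{\bf 132}, 401--403.

\bibitem{IS} Ioffe, D., Schonmann, R. (1998) Dobrushin-Koteck\'y-Shlosman theorem up to the critical
temperature, {\it Comm. Math. Phys.} {\bf 199}, 117--167.

\bibitem{KP} Koteck\'y, R., Preiss, D. (1986) Cluster expansion for abstract polymer models, {\it Comm. Math.
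Phys.} {\bf 103}, 491--498.

\bibitem{MS} Madras, N., Slade, G. (1993) {\it The Self-Avoiding Walk}, Birkh\"auser, Boston.

\bibitem{N1} Nicholls, G.K. (2001) Spontaneous magnetisation in the plane, {\it J. Stat. Phys.} {\bf 102},
1229--1251.

\bibitem{SS} Schonmann, R., Shlosman, S. (1998) Wulff droplets and the metastable relaxation of kinetic Ising
models, {\it Comm. Math. Phys.} {\bf 194}, 389--462.

\bibitem{SC1} Schreiber, T. (2005) Random dynamics and thermodynamic limits for polygonal Markov fields in
the plane, {\it Adv. Appl. Probab.} {\bf 37}, 884--907.

\bibitem{SC2} Schreiber, T. (2006) Dobrushin-Koteck\'y-Shlosman theorem for polygonal Markov fields in the
plane, {\it J. Stat. Phys.} {\bf 123}, 631--684; arXiv:math-ph/0411064.

\bibitem{U} Ueltschi, D. (2004) Cluster expansions and correlation functions, {\it Moscow Math. J.} {\bf 4},
511--522.

\end{thebibliography}

\end{document}
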